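\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\sc Remark}
\theoremstyle{definition}
\newtheorem{Def}{\bf Definition}[section]

\newcommand{\rth}{{\mathbb R}^3}
\newcommand{\M}{{\mathcal M}}
\newcommand{\epm}{{\mathcal E}_M}
\newcommand{\D}{\Delta}
\newcommand{\po}{\partial}

\title{A short proof that the middle ends of a properly embedded
minimal surface have quadratic area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $\M$ for the class of connected, properly embedded minimal
surfaces in $\rth$ that have more than one end. Collin, Kusner, Meeks
and Rosenberg \cite{ckmr} showed that a surface in $\M$ has at most two
limit ends, by proving an area bound for its middle ends. In this paper
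we obtain that bound from a single application of the divergence
theorem. The same lemma also shortens the proof of their theorem on
recurrence.

We first fix terminology. The ends of $M\in\M$ are the classes of
proper rays in $M$, two rays being identified when no compact set
separates their tails. A {\itshape representative} of an end is a closed
connected subdomain of $M$, with smooth compact boundary, containing a
ray of that class. The ends form a compact metrizable space $\epm$, in
which the ends of a representative of $e$ make up a basic neighborhood
of $e$. A {\itshape limit end} is a non-isolated point of $\epm$.

Rotate $M$ so that its limit tangent plane at infinity \cite{chm} is
$P=\{x_3=0\}$. The ordering theorem of Frohman and Meeks \cite{fm}
arranges $\epm$ linearly by height over $P$. The largest and smallest
elements are the {\itshape top} and {\itshape bottom} ends, and all
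others are {\itshape middle} ends. For a surface $\Sigma$, let
$A_\Sigma(R)$ be its area, counted with multiplicity, in the ball
$B_R=\{|x|\le R\}$. The three main results of \cite{ckmr} are as follows.

\begin{thm}\label{ends}
No middle end of a surface $M\in\M$ is a limit end. Consequently $\epm$
is countable and has at most two limit points.
\end{thm}

\begin{thm}\label{middle}
Let $e$ be a middle end of $M\in\M$. There are a positive integer $n(e)$
and a representative $E$ of $e$ such that
$$
\lim_{R\to\infty}\frac{A_{E'}(R)}{\pi R^2}=n(e)
$$
for every representative $E'\subset E$ of $e$, including $E$ itself.
\end{thm}

\begin{thm}\label{recur}
Every $M\in\M$ with two limit ends is recurrent for Brownian motion.
\end{thm}

The difficulty lies in the bound $A_E(R)=O(R^2)$. Put
$r=\sqrt{x_1^2+x_2^2}$. In \cite{ckmr} the area is bounded by the sum of
the Dirichlet integrals of $r$ and $x_3$. These are estimated separately,
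by showing in turn that three Laplacians are integrable and then using
the coarea formula; see also the exposition in \cite{mp}. There are two
later approaches, both of which allow much faster growth of the height.
Neel \cite{neel} compares Brownian motion with a Markov chain and
estimates occupation times. Colding and Minicozzi \cite{cm} use volume
doubling and tilt estimates, and work in every dimension and codimension.

Our proof needs none of these intermediate estimates. It rests on the
observation that {\itshape any} superharmonic function $h\ge3\ln|x|$
forces quadratic area growth (Lemma \ref{comp}). Indeed,
$$
h-\ln(|x|^2+R^2)
$$
is still proper and superharmonic, its Laplacian is at most $-R^{-2}$ in
$B_R$, and its flux through the boundary stays bounded as $R\to\infty$.
The choice $h=8\ln(r/\cosh x_3)$ gives the area bound for middle ends.
Taking $h$ to be a multiple of $x_3$ replaces the flux estimates on which
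the original proof of Theorem \ref{recur} depends.

Several ideas are borrowed. Inequality (\ref{logr}) below, the correction
of $\ln r$ by a concave function of $x_3$, and integration over the
sublevel sets of a proper superharmonic function all come from
\cite{ckmr}. Derivations of (\ref{logr}) and its analogues without the
Weierstrass representation appear in \cite{neel,cm}. Inequality
(\ref{logq}) is a smoothed form of the computation behind the
monotonicity formula. Tkachev \cite{tk} and Gimeno and Markvorsen
\cite{gm} relate area growth to logarithmic integrals and to capacities,
and we count ends as in \cite{tk}. The integrality of $n(e)$ is obtained
by the standard blow-down argument, as in \cite{ckmr}. Our contribution
is the comparison in Lemma \ref{comp} and its two applications.

No result of \cite{ckmr} is assumed. We use the same background as that
paper: the barriers from the proof of the ordering theorem, the
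monotonicity, compactness and constancy theorems of geometric measure
theory, and a standard criterion for recurrence. Each is stated where it
is needed. Section 2 contains the area estimate and the proofs of
Theorems \ref{ends} and \ref{middle}. Section 3 contains the proof of
Theorem \ref{recur}.

\section{Area growth of middle ends}

In this section $\Sigma$ is a properly immersed minimal surface in
$\rth$ with smooth compact boundary; it need not be connected. The
operators $\nabla$ and $\D$ are those of $\Sigma$. By minimality,
$\D x_i=0$ and $\D|x|^2=4$. We say that $\Sigma$ has {\itshape quadratic
area growth} if $A_\Sigma(R)=O(R^2)$ as $R\to\infty$.

\begin{Def}
Following \cite{ckmr}, $\Sigma$ lies {\itshape between two catenoids} if
there is a constant $c>0$ such that $r\ge2$ and $|x_3|\le c\ln r$ on
$\Sigma$.
\end{Def}

Embeddedness enters this section only through the following fact, which
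Frohman and Meeks establish in proving the ordering theorem \cite{fm}.

\begin{itemize}
\item[(O1)] Each middle end of a surface in $\M$ has a representative
that lies between two catenoids.
\end{itemize}

Our task is therefore to prove the next lemma.

\begin{lem}\label{quad}
If $\Sigma$ lies between two catenoids, then it has quadratic area growth
and finitely many ends.
\end{lem}

We deduce it from a general comparison.

\begin{lem}\label{comp}
Suppose that $h$ is a smooth function on $\Sigma$ with $\D h\le0$, and
that $h\ge3\ln|x|$ outside a compact set. Then for all $R>0$,
\begin{equation}\label{area}
\frac{A_\Sigma(R)}{R^2}\le\int_{\po\Sigma}\Big(|\nabla h|+\frac1R\Big).
\end{equation}
In particular, $\Sigma$ has quadratic area growth and finitely many ends.
\end{lem}

\begin{proof}
Fix $R$ and let $q=|x|^2+R^2$. Since $\D q=4$ and $|\nabla q|\le2|x|$,
\begin{equation}\label{logq}
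\D\ln q=\frac4q-\frac{|\nabla q|^2}{q^2}\ge\frac{4R^2}{q^2},
\qquad
|\nabla\ln q|\le\frac{2|x|}{q}\le\frac1R .
\end{equation}
Hence $u=h-\ln q$ satisfies $\D u\le0$ everywhere, and $\D u\le-R^{-2}$
in $B_R$, where $q\le2R^2$. The lower bound on $h$ gives $u\to+\infty$ as
$|x|\to\infty$, so the sublevel sets of $u$ are compact.

Choose a regular value $T$ of $u$ so large that $u<T$ on the compact set
$\po\Sigma\cup(\Sigma\cap B_R)$. With $\eta$ the outward conormal of
$\po\Sigma$, the divergence theorem gives
$$
\frac{A_\Sigma(R)}{R^2}\le-\int_{\{u\le T\}}\D u
=-\int_{\po\Sigma}\nabla u\cdot\eta-\int_{\{u=T\}}|\nabla u|
\le\int_{\po\Sigma}|\nabla u| .
$$
Together with the gradient bound in (\ref{logq}), this proves
(\ref{area}).

To count ends we use the monotonicity formula \cite[\S17]{si}: a proper
minimal surface that passes through the center of a ball of radius
$\rho$, and has no boundary in that ball, has area at least $\pi\rho^2$
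there. Let $E$ represent an end of $\Sigma$. For all large $R$ it contains
a point $p$ with $|p|=R/2$, and the ball of radius $R/3$ about $p$ lies in
$B_R$ and misses $\po E$. Thus
\begin{equation}\label{lower}
A_E(R)\ge\pi R^2/9\qquad\text{for all large }R .
\end{equation}
Any $k$ distinct ends have pairwise disjoint representatives, so
(\ref{area}) and (\ref{lower}) give
$k\le\frac9\pi\int_{\po\Sigma}|\nabla h|$.
\end{proof}

A suitable function $h$ can be read off from the equation $r=\cosh x_3$
of the catenoid.

\begin{lem}\label{super}
On any minimal surface in $\rth$, the function $h_0=\ln(r/\cosh x_3)$
satisfies $\D h_0\le0$ wherever $r\ge\cosh x_3$.
\end{lem}

\begin{proof}
The Euclidean gradients of $r$ and $x_3$ are orthonormal, so the squares
of their components along the unit normal add up to at most $1$. Hence
$|\nabla r|^2\ge1-|\nabla x_3|^2$. Also
$\D r^2=\D|x|^2-\D x_3^2=4-2|\nabla x_3|^2$. Therefore, where $r>0$,
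\begin{equation}\label{logr}
\D\ln r=\frac{2-|\nabla x_3|^2-2|\nabla r|^2}{r^2}
\le\frac{|\nabla x_3|^2}{r^2}.
\end{equation}
Now subtract $\D\ln\cosh x_3=|\nabla x_3|^2/\cosh^2x_3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quad}]
The conclusions are unaffected by rescaling $\Sigma$ and by removing a
compact piece. After scaling by $1/(4c)$ we have
$|x_3|\le\frac14\ln(4cr)$. Discard the part of $\Sigma$ inside a large
sphere transverse to it, so that $r\ge1$ and $|x_3|\le\frac12\ln r$
everywhere. Then
$$
\cosh x_3\le\sqrt r\le r\qquad\text{and}\qquad|x|\le2r .
$$
By Lemma \ref{super}, $h=8h_0$ is superharmonic. Moreover
$h\ge4\ln r\ge3\ln|x|$ when $|x|$ is large, so Lemma \ref{comp} applies.
\end{proof}

\begin{rem}
Although we do not need it, Lemma \ref{comp} also gives quadratic area
growth under the weaker hypothesis $|x_3|\le r^{1-\beta}$, $0<\beta<1$,
a case covered by \cite{neel,cm}. Put $s=|\nabla x_3|$ and $w=x_3/r$. By
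(\ref{logr}) and $|\nabla r|^2\ge1-s^2$, for $\gamma>0$ we have
$$
r^2\D r^{-\gamma}\ge r^{-\gamma}\big(\gamma^2(1-s^2)-\gamma s^2\big).
$$
The case $\gamma=2$ and the product rule give
$r^2\D w^2\ge2s^2-8|w|s-2w^2\ge s^2-18w^2$. So
$h_1=\ln r-2w^2-r^{-\beta}$ satisfies
$$
r^2\D h_1\le-(1-2r^{-\beta})s^2-r^{-\beta}(\beta^2-36r^{-\beta})\le0
$$
for large $r$. Since $h_1=\ln|x|+o(1)$, Lemma \ref{comp} applies to $4h_1$
once a compact piece is removed.
\end{rem}

We can now prove the first two theorems of the Introduction.

\begin{proof}[Proof of Theorem \ref{ends}]
By (O1) and Lemma \ref{quad}, a middle end has a finite neighborhood in
$\epm$, and so it is isolated. Only the top and bottom ends can then be
limit ends. A compact metrizable space has at most countably many
isolated points, so $\epm$ is countable.
\end{proof}

For the integer multiplicity we quote two standard theorems.

\begin{itemize}
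\item {\itshape Compactness} (\cite{al}, \cite[\S42]{si}). A sequence of
integral $2$-varifolds in $\rth$, whose masses and total first variations
are uniformly bounded on each compact set, has a subsequence converging
to an integral varifold.
\item {\itshape Constancy} (\cite[\S41]{si}). A stationary $2$-varifold in
$\rth$ supported in a plane is a constant multiple of that plane.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{middle}]
Since $e$ is isolated, the representative given by (O1) contains a
representative $E$ whose only end is $e$. If $E'\subset E$ also represents
$e$, then the closure of $E-E'$ has compact boundary and no ends, so it is
compact. It therefore suffices to show that $\theta(R)=A_E(R)/\pi R^2$
tends to a positive integer.

Let $R_j\to\infty$ and consider the surfaces $R_j^{-1}E$. By Lemma
\ref{quad} their areas are uniformly bounded in each ball $B_\rho$. Their
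total first variations are at most $\mathrm{Length}(\po E)/R_j\to0$, and
in $B_\rho$ they satisfy $|x_3|\le c\ln(\rho R_j)/R_j\to0$. A subsequence
thus converges to a stationary integral varifold supported in $P$, which
must be $nP$ for an integer $n\ge0$. This limit gives no mass to
$\po B_1$, so $\theta(R_j)\to n$ along the subsequence. By (\ref{lower}),
$n\ne0$.

Every limiting value of $\theta$ at infinity is therefore a positive
integer. The function $\theta$ is continuous, because $|x|^2$ is real
analytic and nonconstant on $E$, so that its level sets have zero area.
Hence the limiting values of $\theta$ form an interval, and this interval
is a single integer $n(e)$.
\end{proof}

\section{Parabolicity and recurrence}

A Riemannian surface with nonempty boundary is {\itshape parabolic} if
zero is the only bounded continuous function on it that is harmonic in
the interior and vanishes on the boundary. We use the following standard
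criterion (see \cite[\S5]{gr}). If $M$ is a connected surface without
boundary, $D\subset M$ is a nonempty smooth compact domain, and every
component of $M-\mathrm{Int}(D)$ is parabolic, then $M$ is recurrent.
The reason is that the probability of never hitting $D$ is a bounded
harmonic function of the starting point that vanishes on $\po D$.

The next result is a form of Theorem 3.1 of \cite{ckmr}. The proof
follows their reduction to a slab, with the maximum principle in place
of harmonic measure.

\begin{thm}\label{half}
A connected, properly immersed minimal surface $\Sigma$ with nonempty
boundary that lies in a halfspace is parabolic.
\end{thm}

\begin{proof}
We may assume that $x_3\ge0$ on $\Sigma$. If the theorem fails, some
bounded harmonic function $v$ vanishes on $\po\Sigma$ and is positive
somewhere. For small $\varepsilon>0$, the harmonic function
$w=v-\varepsilon x_3$ is also positive somewhere. It satisfies $w\le0$ on
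$\po\Sigma$ and wherever $x_3\ge b$, where $b=\varepsilon^{-1}\sup v$.

Divide $\Sigma\cap\{x_3\le b\}$ into the compact part $K$ where
$r\le\cosh b$ and the part $S$ where $r\ge\cosh b$. Let $m$ be the largest
element of $\{0\}\cup w(K)$; then $w\le m$ on $\po S$. On $S$, the function
$h_0$ of Lemma \ref{super} is nonnegative, proper and superharmonic. The
maximum principle gives $w\le m+\delta h_0$ on $S$ for every $\delta>0$.
Letting $\delta\to0$, we find that $w\le m$ on all of $\Sigma$. Hence
$m>0$, and $w$ attains its maximum $m$ at an interior point of $\Sigma$.
So $w\equiv m$, which contradicts $w\le0$ on $\po\Sigma$.
\end{proof}

To place the ends of $M$ in halfspaces we need a second fact from the
proof of the ordering theorem \cite{fm}.

\begin{itemize}
\item[(O2)] Given two middle ends of $M\in\M$, there is an end $G$ of a
horizontal plane or of a vertical catenoid, disjoint from $M$, such that
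one of the two ends lies above $G$ and the other below. Ends of $M$ above
$G$ are higher in the ordering than ends below $G$.
\end{itemize}

All we use about the shape of $G$ is that it is the graph of a continuous
function $g=a\ln r+O(1)$, $a\in\mathbb R$, over the exterior of a disk in
$P$. When $M$ has two limit ends, the next lemma will force $a=0$.

\begin{lem}\label{above}
Let $\Sigma$ be a properly immersed minimal surface with smooth compact
boundary on which $x_3\ge a\ln(1+r)-b$, for constants $a>0$ and $b$. Then
$\Sigma$ has quadratic area growth and finitely many ends.
\end{lem}

\begin{proof}
Translate vertically so that $b=0$. Then $x_3\ge0$ and
$$
\ln|x|\le\ln(1+r)+\ln(1+x_3)\le(a^{-1}+1)\,x_3 .
$$
Apply Lemma \ref{comp} to the harmonic function $h=3(a^{-1}+1)\,x_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recur}]
By Theorem \ref{ends}, the two limit ends of $M$ are its top and bottom
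ends. There are infinitely many middle ends, so (O2) provides a graph $G$
with the top end above it and the bottom end below it. Extend $g$
continuously to all of $P$. Then $|g-a\ln(1+r)|\le b$ for some constant
$b$, and the extended graph meets $M$ in a compact set. Choose a nonempty
smooth compact domain $D\subset M$ containing this set in its interior.
Each component of $M-\mathrm{Int}(D)$ lies entirely above or entirely
below the extended graph.

If $a>0$, Lemma \ref{above} shows that the component representing the top
end has finitely many ends. This is impossible, since the top end is a
limit end. If $a<0$, reflection in $P$ gives the same contradiction at the
bottom end. Hence $a=0$, and each component of $M-\mathrm{Int}(D)$ lies in
$\{x_3\ge-b\}$ or in $\{x_3\le b\}$. Each has nonempty boundary because
$M$ is connected, and so is parabolic by Theorem \ref{half}. Therefore $M$
is recurrent.
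\end{proof}

\end{document}
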